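\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{result}{\begin{quote}\itshape}{\end{quote}}

\title{Particle--Hole Symmetric Quantum Statistics from Passive States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Bose and Fermi distributions can be made particle--hole symmetric in infinitely many ways, the $\kappa$-exponential being the simplest. However, the symmetry does not tell which of them belong to an equilibrium state. We solve this problem for ideal gases, assuming only that no work can be extracted from the state. For $M$ modes with an arbitrary spectrum, every such state is bounded by a mixture of Gibbs states times $\eu M$ for fermions and $4M$ for bosons, and the constant $\eu$ is optimal. It follows that the possible distributions of a large gas are exactly the temperature mixtures of the ordinary ones, with an additional Rayleigh--Jeans term for bosons. Particle--hole symmetry thus becomes a consequence. We further prove that the $\kappa$-distribution, the symmetrized $q$-distributions and the ``cut and paste'' distribution all lie outside this class.
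\end{abstract}

\section{Introduction}

The entropy $S_q=(1-\sum_i p_i^q)/(q-1)$, proposed by Tsallis in 1988~\cite{Tsallis}, has a power law as its canonical weight, and it has become a standard tool for describing spectra with long tails. The customary way to carry it over to quantum gases~\cite{Buyukkilic,Teweldeberhan} is to write
\begin{equation}
n(x)=\frac{1}{e_k(x)\mp1},\qquad x=\frac{\omega-\mu}{T},
\label{ansatz}
\end{equation}
with a deformed exponential such as $e_k(x)=(1+kx)^{1/k}$. Throughout, upper signs refer to bosons and lower signs to fermions.

Bir\'o, Shen and Zhang~\cite{BSZ} required of this ansatz the particle--hole symmetry
\begin{equation}
n(-x)=\mp1-n(x).
\label{ph}
\end{equation}
They showed that it amounts to $e_k(x)e_k(-x)=1$, and gave the general solution
\begin{equation}
e_k(x)=\left(\sqrt{1+(bkx)^2}+bkx\right)^{1/k}
\label{bsz}
\end{equation}
with a free even function $b(x^2)$. Their symmetrization of the Tsallis weight leads to $b=1$, the $\kappa$-exponential of Kaniadakis~\cite{Kaniadakis} with $\kappa=k$. The symmetry was later examined for quark matter~\cite{RW}, and further distributions were derived from a generalized ensemble theory~\cite{SZW}.

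However, Eq.~(\ref{ph}) is a condition on a formula. It leaves open whether any equilibrium density operator has these occupation numbers. One way to get such an operator is to mix Gibbs states, as is postulated in superstatistics~\cite{BC}. Rajagopal, Mendes and Lenzi~\cite{RML} and Hasegawa~\cite{Hasegawa} used the fact that the Tsallis operator with $q>1$ is such a mixture, while for $q<1$ they needed complex temperatures. Hasegawa also noted that the resulting Fermi distribution obeys Eq.~(\ref{ph}). These results concern a given weight, and do not say what other weights could produce.

A notion of equilibrium which refers to no entropy formula is passivity, the impossibility of extracting work in a cycle~\cite{PW,Lenard}. Pusz and Woronowicz showed that it leads to Kubo--Martin--Schwinger (KMS) states if it holds for arbitrarily many copies, or for a pure phase of an infinite system. This line was continued for infinite systems in~\cite{Batty82}, and for quasi-free fermion states in~\cite{Batty86}. Non-extensive density operators, on the other hand, describe one finite system with correlated modes. For finite systems Perarnau-Llobet \textit{et al.}~\cite{PL} gave evidence, from an exponential density of states and from numerics for identical two-level systems, that passive states behave almost thermally.

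In this article we determine all Bose and Fermi distributions that passive states of large ideal gases can have. We start with finite-size bounds, Eqs.~(\ref{dom}) and (\ref{l2}), which hold for every spectrum and have the optimal order in the number of modes. From them we derive the necessary and sufficient form of the distribution, Eq.~(\ref{class}). Finally we show that this form excludes the symmetric distributions considered in~\cite{BSZ}.

\section{Kubo--Martin--Schwinger States and Passivity}

We consider $M$ modes with
\begin{equation}
K=\frac{H-\mu N}{T}=\sum_{i=1}^M x_i\,n_i,\qquad n_i=a_i^\dagger a_i ,
\end{equation}
where $x_i>0$ for bosons and $x_i\neq0$ for fermions. Here $T$ is merely a unit of energy. The KMS states are $\rho_\beta=\eu^{-\beta K}/Z(\beta)$. We include the ground state, $\beta=\infty$, and for fermions also $\beta=0$. In $\rho_\beta$ the $n_i$ are independent, with means $f(\beta x_i)$. For a probability measure $\nu$ on $[0,\infty]$ we put
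\begin{equation}
n_\nu(x)=\int f(\beta x)\,d\nu(\beta),\qquad f(y)=\frac{1}{\eu^y\mp1}.
\end{equation}
For a general weight $\rho=G(K)$, the cyclicity of the trace gives
\begin{equation}
\av{a_i^\dagger a_i}=\Tr\left(G(K+x_i)\,a_ia_i^\dagger\right).
\end{equation}
For an exponential $G$ this KMS relation is a closed equation for $\av{n_i}$. In general it is not, and we shall work with inequalities instead.

Let $E_1\le E_2\le\dots$ be the eigenvalues of $K$, and $\lambda_1\ge\lambda_2\ge\dots$ those of $\rho$. The state is \emph{passive} if there is a common eigenbasis in which $\lambda_j$ belongs to $E_j$. At finite energy this is equivalent to the vanishing of
\begin{equation}
W=\Tr(\rho K)-\sum_j\lambda_jE_j ,
\end{equation}
the largest amount by which unitary operations can lower $\av K$~\cite{PW,Lenard,ABN}. Every $\rho=G(K)$ with non-increasing $G$ is passive. This covers the Tsallis, R\'enyi and Kaniadakis operators at positive temperature, with or without cut-off, and their escort versions. A unitary acting on some of the modes is a unitary of the whole gas, so the $M$ modes may also be a selection from a larger passive gas.

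Exchanging particles and holes in a fermionic mode reverses the sign of $x_i$ and shifts $K$ by a constant. In the derivations of this section we may therefore assume that all $x_i>0$, so that $E_1=0<E_2$.

Our first step is to count states. Fix $E>0$, and let $A$ be the set of occupation configurations with $K<E$. Its size obeys $|A|\le \eu^{\beta E}Z(\beta)$ for all $\beta$. We show that for a suitable finite $\beta$ this can be reversed:
\begin{equation}
\eu^{\beta E}Z(\beta)\le C_M\,|A|,\qquad
C_M=\begin{cases}4M&\text{for bosons,}\\ \eu M&\text{for fermions.}\end{cases}
\label{count}
\end{equation}
Let $P$ be the probability of $A$ in $\rho_\beta$, and let $P_i$ be its conditional probability given all occupations except $n_i$. We apply to the indicator $1_A$ the subadditivity of variance and of entropy for independent variables~\cite[Theorems 3.1 and 4.10]{BLM}. They read
\begin{equation}
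P(1-P)\le\sum_i\av{P_i(1-P_i)}_\beta,\qquad
-P\ln P\le\sum_i\av{-P_i\ln P_i}_\beta .
\label{tensor}
\end{equation}
We compare the right hand sides with
\begin{equation}
Y=\eu^{\beta(K-E)}\,1_A,\qquad \av Y_\beta=\frac{|A|}{\eu^{\beta E}Z(\beta)} .
\end{equation}
Denote by $Y_i$ the average of $Y$ over $n_i$ alone. Put $r=\eu^{-\beta x_i}$, and let $\Delta=E-\sum_{l\ne i}x_ln_l$ be the energy left for mode $i$.

For bosons $P_i=0$ if $\Delta\le0$. Otherwise the allowed values are $n_i=0,\dots,m-1$ with $m=\lceil\Delta/x_i\rceil$. Then $P_i=1-r^m$, and
\begin{equation}
Y_i=m(1-r)\,\eu^{-\beta\Delta}\ge(1-r^m)\,r^m=P_i(1-P_i).
\end{equation}
Hence $P(1-P)\le M\av Y_\beta$. The probability $P$ is continuous in $\beta$, with limits $0$ at $\beta\to0$ and $1$ at $\beta\to\infty$. Choosing $P=1/2$ gives Eq.~(\ref{count}).

For fermions $P_i$ equals $0$ or $1$ unless $0<\Delta\le x_i$. In that case $P_i=1/(1+r)$, and
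\begin{equation}
Y_i=P_i\,\eu^{-\beta\Delta}\ge P_i\,r\ge P_i\ln(1+r)=-P_i\ln P_i .
\end{equation}
Hence $-P\ln P\le M\av Y_\beta$. If $P\ge1/\eu$ at $\beta=0$, then Eq.~(\ref{count}) holds at $\beta=0$. Otherwise some $\beta$ has $P=1/\eu$, and Eq.~(\ref{count}) holds there.

Next we decompose the state, as in~\cite{PL}, into flat pieces,
\begin{equation}
\rho=\sum_jt_j\sigma_j,\qquad t_j=j(\lambda_j-\lambda_{j+1})\ge0,\qquad\sum_jt_j=1 .
\label{flat}
\end{equation}
Here $j\sigma_j$ projects on the first $j$ eigenvectors of $\rho$, and $\lambda_j=0$ beyond the dimension of the space. Put $\beta_1=\infty$. For $j\ge2$ fewer than $j$ states lie below $E_j$, so Eq.~(\ref{count}) provides a $\beta_j$ with
\begin{equation}
\eu^{\beta_jE_j}Z(\beta_j)\le C_M\,j .
\label{betaj}
\end{equation}
We associate with $\rho$ the probability measure $\nu=\sum_jt_j\delta_{\beta_j}$. If $\rho$ is passive, we use the common eigenbasis. Then Eq.~(\ref{betaj}) says that $\rho_{\beta_j}$ gives each of the first $j$ basis vectors a weight of at least $1/(C_Mj)$, so $\sigma_j\le C_M\rho_{\beta_j}$. Also $\sigma_1=\rho_\infty$. Summing over $j$ we arrive at our first result.
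\begin{result}
For every passive state of $M$ modes, whatever their energies, there is a probability measure $\nu$ such that, as operators,
\begin{equation}
\rho\le C_M\int\rho_\beta\,d\nu(\beta).
\label{dom}
\end{equation}
\end{result}
This has the shape of the de~Finetti reduction for permutation invariant states~\cite{CKR}, but no symmetry among the modes is assumed.

The factor $\eu M$ is asymptotically optimal. Take $m=\lfloor\sqrt M\rfloor$ fermionic modes of energy $\epsilon<1/m$, and $M'=M-m$ modes of energy $1$. Let $\rho$ be uniform on the $2^m$ configurations of the soft modes together with one configuration consisting of a single hard particle. This state is passive. As $\epsilon\to0$, the largest Gibbs weight of the last configuration tends to $2^{-m}\max_p p(1-p)^{M'-1}$. A factor valid for all spectra is therefore at least
\begin{equation}
\frac{2^m}{2^m+1}\,M'\left(1-\frac1{M'}\right)^{1-M'}=(\eu-o(1))\,M .
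\end{equation}
For bosons the same example with $m=0$ has Gibbs weight $r(1-r)^M\le1/(\eu M)$. So $4M$ cannot be lowered below $\eu M/2$.

We turn to the occupation numbers. For bosons we keep $\rho$ passive, while for fermions it may now be any state. Fix $j$, write $p_i=\Tr(\sigma_jn_i)$ and $f_i=f(\beta_jx_i)$, and put
\begin{equation}
W_j=\Tr(\sigma_jK)-\frac{E_1+\dots+E_j}{j}.
\end{equation}
The variational principle for sums of eigenvalues gives $W_j\ge0$, and Eq.~(\ref{flat}) gives $\sum_jt_jW_j=W$. For a passive state all $W_j$ vanish.

The largest entropy of one mode with mean occupation $p$ is $h(p)=-p\ln p\pm(1\pm p)\ln(1\pm p)$. The entropy of $\sigma_j$ is at most that of its diagonal in the occupation basis, and the latter is subadditive. Thus $\ln j\le\sum_ih(p_i)$. For $j\ge2$ consider the one-mode relative entropies
\begin{equation}
d_i=h(f_i)+h'(f_i)(p_i-f_i)-h(p_i)\ge0 .
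\end{equation}
Since $h'(f_i)=\beta_jx_i$ and $\sum_i[h(f_i)-\beta_jx_if_i]=\ln Z(\beta_j)$, Eq.~(\ref{betaj}) yields
\begin{equation}
\sum_id_i\le\beta_j\Tr(\sigma_jK)+\ln Z(\beta_j)-\ln j\le\ln C_M+\beta_jW_j .
\label{rel}
\end{equation}

For fermions we use the refined Pinsker inequality of~\cite{OW}, which for two-point distributions states
\begin{equation}
d_i\ge\frac{\ln[(1-f_i)/f_i]}{1-2f_i}\,(p_i-f_i)^2 .
\end{equation}
With $y=\beta_jx_i$ the coefficient is $y/\tanh(y/2)\ge\max(2,y)$. For any $a>0$ it follows that
\begin{equation}
\sum_{x_i\ge a}(p_i-f_i)^2\le\frac{\ln C_M+\beta_jW_j}{\max(2,\beta_ja)}\le\frac12\ln C_M+\frac{W_j}a .
\end{equation}
The final bound is also true for $j=1$, where $f_i=0$ and $W_1=\sum_ix_ip_i\ge\sum_ix_ip_i^2$. Averaging with the weights $t_j$, and using the convexity of the square, we obtain our second result.
\begin{result}
For every state of $M$ fermionic modes there is a probability measure $\nu$ such that, for all $a>0$,
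\begin{equation}
\sum_{|x_i|\ge a}\left(\av{n_i}-n_\nu(x_i)\right)^2\le\frac12\ln(\eu M)+\frac Wa .
\label{l2}
\end{equation}
\end{result}
In a passive state the squared deviations of all $M$ modes together are thus only of order $\ln M$.

This order cannot be improved. Take $m=\lfloor\frac13\ln M\rfloor$ modes at $x=1$ and the others at $x=m+1$, and let $\rho$ be uniform on $K\le m$. The occupations are $1/2$ and $0$, respectively. If $\nu([0,1])\le1/10$, then $1/2-n_\nu(1)\ge0.9\,(1/2-f(1))>1/5$, and the soft modes contribute at least $m/25$. Otherwise the hard modes contribute at least $(M-m)\eu^{-2(m+1)}/400$, which grows like $M^{1/3}$. For large $M$ the sum therefore exceeds $(\ln M)/80$ for every $\nu$.

\section{General Equilibrium Distributions within Nonextensive Quantum Statistics}

We now ask which functions $n(x)$ can describe a large gas. Let $J$ be a non-empty open set of energies, with $0\notin J$ for fermions and $J\subset(0,\infty)$ for bosons. It may be an arbitrarily small window. Denote by $g_I$ the number of modes in an interval $I$. We call a continuous function $n$ \emph{realizable on $J$} if there is a sequence of finite gases in passive states such that
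\begin{equation}
\frac{\ln C_M}{g_I}\to0,\qquad\frac1{g_I}\sum_{x_i\in I}\left(\av{n_i}-n(x_i)\right)\to0
\label{real}
\end{equation}
for every compact interval $I\subset J$ of positive length. The first condition is met in a box of volume $V$, where $g_I\propto V$, with any cut-off obeying $\ln M=o(V)$. The second asks only for agreement after binning. The weight $G$, and in particular the parameter $q$, may change with the size in any way.

\begin{result}
A function is realizable on $J$ if and only if it coincides there with
\begin{equation}
n_F(x)=\int\frac{d\nu(\beta)}{\eu^{\beta x}+1}
\qquad\text{or}\qquad
n_B(x)=\frac cx+\int\frac{d\nu(\beta)}{\eu^{\beta x}-1},
\label{class}
\end{equation}
for fermions and bosons respectively. Here $\nu$ is a probability measure on $[0,\infty]$, and for bosons $c\ge0$ and $\int d\nu/\beta<\infty$. Both $\nu$ and $c$ are unique. For fermions the class stays the same if passivity is weakened to $W/g_I\to0$.
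\end{result}

To see that the form is sufficient, place modes at $x=m/l$ with $0<|m|\le l^2$, keeping only $m>0$ for bosons, and let $l\to\infty$. The state $\int\rho_\beta\,d\nu$ is a non-increasing function of $K$, and its occupations are $n_\nu(x_i)$. For $c>0$ replace $\nu$ by $(1-\epsilon)\nu+\epsilon\,\delta_{\epsilon/c}$ with $\epsilon\to0$. Then $\epsilon f(\epsilon x/c)\to c/x$ uniformly on each $I$.

For the necessity, let $\nu_l$ be the measure which Section~2 associates with the $l$-th state. We first show that along a subsequence, for every $I$,
\begin{equation}
\frac1{g_I}\sum_{x_i\in I}\left|\av{n_i}-n_{\nu_l}(x_i)\right|\to0,\qquad
n_{\nu_l}\to n_{B,F}\ \text{ uniformly on }I,
\label{two}
\end{equation}
with some $n_{B,F}$ of the form (\ref{class}). For fermions the first limit follows from Eq.~(\ref{l2}) and the Cauchy--Schwarz inequality whenever $W/g_I\to0$. As $[0,\infty]$ is compact, a subsequence of the $\nu_l$ converges weakly to a probability measure $\nu$. The kernel $f(\beta x)$ is jointly continuous on $[0,\infty]\times I$, which gives the second limit.

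For bosons high temperatures have to be controlled. As a function of $p_i$, the quantity $d_i$ has a double zero at $f_i$ and the second derivative $1/[p_i(1+p_i)]$. Let $0<\epsilon\le1$. At $|p_i-f_i|=\epsilon(1+f_i)$ Taylor's formula gives $d_i\ge\epsilon^2/8$. Farther out $d_i/|p_i-f_i|$ does not decrease, by convexity. In all cases, therefore,
\begin{equation}
|p_i-f_i|\le(1+f_i)\left(\epsilon+8d_i/\epsilon\right).
\end{equation}
Let $I=[a,a']$ and $\epsilon=(8\ln C_M/g_I)^{1/2}$, which tends to zero. We use Eq.~(\ref{rel}) with $W_j=0$ and the elementary bounds $1/y-1/2\le f(y)\le1/y$. For each piece $\sigma_j$ they give
\begin{equation}
\frac1{g_I}\sum_{x_i\in I}|p_i-f_i|\le2\epsilon\left(1+\frac1{\beta_ja}\right).
\label{bose}
\end{equation}
The case $j=1$ is trivial, since there $p_i=f_i=0$. Once $\epsilon\le a/(4a')$, Eq.~(\ref{bose}) shows that the mean of the $p_i$ over $I$ is at least $1/(2\beta_ja')-1$. Averaging over $j$,
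\begin{equation}
\int\frac{d\nu_l}{\beta}\le2a'\Big(1+\frac1{g_I}\sum_{x_i\in I}\av{n_i}\Big),
\end{equation}
which stays bounded by Eq.~(\ref{real}). The average of Eq.~(\ref{bose}) over $j$ now gives the first limit in Eq.~(\ref{two}).

Moreover, the measures $(1+1/\beta)\,d\nu_l$ have bounded mass, so a subsequence converges weakly to a measure $\tilde\nu$ on $[0,\infty]$. The kernel $\beta f(\beta x)/(1+\beta)$ is jointly continuous on $[0,\infty]\times I$, and equals $1/x$ at $\beta=0$. This gives the second limit, with $c=\tilde\nu(\{0\})$ and $d\nu=\beta\,d\tilde\nu/(1+\beta)$. This $\nu$ has total mass one and $\int d\nu/\beta<\infty$.

By Eqs.~(\ref{real}) and (\ref{two}), the mean of $n-n_{B,F}$ over the modes in any $I$ tends to zero. If this continuous function were non-zero at a point of $J$, a small interval around that point would violate this. So $n=n_{B,F}$ on $J$.

It remains to check uniqueness. Since $f(-y)=\mp1-f(y)$ and $c/x$ is odd, both expressions in Eq.~(\ref{class}) obey Eq.~(\ref{ph}). They are also analytic for $\mathrm{Re}\,x>0$. Indeed, the Fermi kernel is bounded in each sector $|\arg x|\le\theta<\pi/2$, and the Bose kernel is bounded by $1/(\beta\,\mathrm{Re}\,x)$. So the values on $J$ determine those on $x>0$. The identity
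\begin{equation}
n_B(x)-2n_B(2x)=n_F(x),
\label{BF}
\end{equation}
with the same $\nu$ on both sides, reduces the question to fermions. There $\nu(\{0\})=2n_F(\infty)$, and for real $t$
\begin{equation}
\int_0^\infty x^{it}n_F'(x)\,dx=\int_0^\infty y^{it}f'(y)\,dy\;\int_{(0,\infty)}\beta^{-it}\,d\nu(\beta).
\end{equation}
The first factor on the right is analytic in $t$ and equals $-1/2$ at $t=0$, so its zeros are isolated. The second factor is therefore determined. It is a Fourier transform in $\ln\beta$, and fixes $\nu$ on $(0,\infty)$. Normalization then fixes $\nu(\{\infty\})$, and Eq.~(\ref{class}) fixes $c$. This completes the proof.

Particle--hole symmetry was not assumed anywhere, and yet every realizable distribution has it. For fermions it relates actual occupations above and below the Fermi level. For bosons it holds for the formula taken at negative $x$, as in~\cite{BSZ}. The even function in Eq.~(\ref{bsz}) is no longer free. Its admissible values are exactly
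\begin{equation}
b(x^2)=\frac1{kx}\sinh\left(k\ln\frac{1\pm n_{B,F}(x)}{n_{B,F}(x)}\right),
\label{admissible}
\end{equation}
with $n_{B,F}$ from Eq.~(\ref{class}) and not identically zero on $x>0$.

Next we test the earlier suggestions against this condition. Formulas built from powers and roots have expansions at both ends of the positive axis,
\begin{equation}
n(x)=\sum_{l\ge0}u_l\,x^{\gamma_l}\quad(0<x\le r),\qquad
n(x)=\sum_{l\ge0}v_l\,x^{-\alpha_l}\quad(x\ge R),
\label{exp}
\end{equation}
which converge absolutely and have strictly increasing real exponents $\gamma_l$ and $\alpha_l$. We show that this alone is an obstruction.

\begin{result}
If a distribution of the form (\ref{class}) has both expansions (\ref{exp}) with $\alpha_0>1/2$, then $\nu=\delta_\infty$. On $x>0$ it is therefore $n_F=0$ or $n_B=c/x$.
\end{result}
The condition on the tail is mild. A finite particle density requires $\alpha_0>1/2$ already for a non-relativistic gas in one dimension.

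Equation~(\ref{BF}) preserves the exponents, so it suffices to treat fermions. Then $n$ is bounded, so terms with $\gamma_l<0$ are absent. Also $n(\infty)=0$, so $\nu(\{0\})=0$. In the strip $0<\mathrm{Re}\,s<\alpha_0$ the Mellin transform converges and factorizes, as is familiar from the inverse black-body problem~\cite{HFN}:
\begin{equation}
\Phi(s)=\int_0^\infty x^{s-1}n(x)\,dx=\Gamma(s)\,(1-2^{1-s})\,\zeta(s)\int_{(0,\infty)}\beta^{-s}\,d\nu(\beta).
\end{equation}
By Tonelli's theorem the last integral is finite for real $s$ in the strip, hence it is analytic in the whole strip. Thus $\Phi$ vanishes, with at least the same multiplicity, at every zero of $\zeta$ with $0<\mathrm{Re}\,s\le1/2$.

The number of non-trivial zeros of $\zeta$ with $0<\mathrm{Im}\,s\le t$ is asymptotic to $(t/2\pi)\ln t$, and they lie symmetrically about $\mathrm{Re}\,s=1/2$~\cite{Zeta}. So there is a constant $c_1>0$ such that, for all large $m$, the function $\Phi$ has at least $c_1m2^m$ zeros in the region
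\begin{equation}
0<\mathrm{Re}\,s\le1/2,\qquad2^m<\mathrm{Im}\,s\le2^{m+1}.
\label{box}
\end{equation}

On the other hand, integrating Eq.~(\ref{exp}) term by term gives
\begin{equation}
\Phi(s)=\sum_l\frac{u_l\,r^{s+\gamma_l}}{s+\gamma_l}+\int_r^Rx^{s-1}n(x)\,dx+\sum_l\frac{v_l\,R^{s-\alpha_l}}{\alpha_l-s}.
\end{equation}
All poles are real, so this continues $\Phi$ analytically to $\mathrm{Im}\,s>0$. For $\mathrm{Im}\,s\ge1$ every denominator has modulus at least one. Hence $F(z)=\Phi(z+i)$ is analytic on the closed upper half-plane, and there $\ln|F(z)|\le c_2(1+|z|)$.

Suppose that $F$ is not identically zero. Then its zeros $z$ obey Carleman's formula~\cite[\S3.7]{Functions}, which states that as $L\to\infty$
\begin{align}
\sum_{1<|z|<L}\left(\frac1{|z|^2}-\frac1{L^2}\right)\mathrm{Im}\,z
={}&\frac1{2\pi}\int_1^L\left(\frac1{t^2}-\frac1{L^2}\right)\ln|F(t)F(-t)|\,dt\nonumber\\
&+\frac1{\pi L}\int_0^\pi\ln|F(L\eu^{i\theta})|\sin\theta\,d\theta+O(1).
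\end{align}
The right hand side is at most a constant times $\ln L$. On the left all terms are non-negative, and for $2^{m+2}\le L$ each zero from the region (\ref{box}) contributes at least a constant times $2^{-m}$. Summing over $m$, the left hand side is at least a positive constant times $(\ln L)^2$. This is a contradiction. Therefore $\Phi\equiv0$, and since $n\ge0$ we get $n=0$ on $x>0$, that is $\nu=\delta_\infty$.

This applies to Eqs.~(\ref{ansatz}) and (\ref{bsz}) with any algebraic function $b$. At either end the base $\sqrt{1+(bkx)^2}+bkx$ has a convergent Puiseux series. Hence $e_k(x)$ is a power $x^\gamma$ times a convergent series in a root of $x$ or of $1/x$, with non-zero constant term. If $\gamma=0$, then $n$ has a convergent Puiseux series itself. Otherwise the geometric series in $e_k$ or in $1/e_k$ gives Eq.~(\ref{exp}). So no algebraic $b$ yields a realizable distribution on $x>0$ that decays faster than $x^{-1/2}$, apart from $n_B=c/x$. For the particular suggestions we find the following, for both statistics.
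\begin{enumerate}
\item The $\kappa$-distribution has $b=1$ and $\alpha_0=1/|\kappa|$. For $0<|\kappa|<2$ it is not realizable on \emph{any} window $J$. By symmetry and analyticity, agreement with Eq.~(\ref{class}) on $J$ would extend to all $x>0$.
\item The ``cut and paste'' distribution~\cite{Teweldeberhan} uses $(1+kx)^{1/k}$ on $x>0$. It has both expansions, with $\alpha_0=1/k$, and for $0<k<1$ it is not realizable on $x>0$. The same holds for its power $n^{1+k}$, obtained in~\cite{SZW}. It also holds for the arithmetic mean of the distributions with $k$ and $-k$, proposed in~\cite{BSZ}, where the second one is cut off at $x=1/k$.
\item The ratio $[(1+kx/2)/(1-kx/2)]^{1/k}$ of~\cite{BSZ} makes $n$ vanish at a finite $x$. This is impossible, since Eq.~(\ref{class}) is either strictly positive or identically zero on $x>0$.
\end{enumerate}
For fermions the failure has a macroscopic meaning. Suppose that any states, passive or not, reproduce one of these $\kappa$-distributions in the sense of Eq.~(\ref{real}), with $g_I\propto V$. Then
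\begin{equation}
\liminf_{V\to\infty}\;W/V>0 .
\end{equation}
Otherwise $W/g_I\to0$ along a subsequence, and the distribution would have the form (\ref{class}).

Finally we note that a power-law tail and a smooth Fermi level are compatible with equilibrium. The Tsallis weight $(1+kx)^{-1/k}$, $0<k<1$, is the Laplace transform of a gamma distribution $\nu$. Inserting this $\nu$ in Eq.~(\ref{class}), with $c=0$, gives
\begin{equation}
n(x)=\sum_{l\ge1}(\pm1)^{l-1}(1+lkx)^{-1/k}\qquad(x>0),
\end{equation}
a series of the type found by Hasegawa~\cite{Hasegawa}. All moments of $\nu$ are finite, so the Fermi distribution is infinitely differentiable at $x=0$. Its expansion at infinity converges for $kx>1$, so by the above result it is not analytic at $x=0$. The uniform measure on $[0,1]$ gives instead
\begin{equation}
n_F(x)=\frac1x\,\ln\frac2{1+\eu^{-x}} .
\end{equation}
This is analytic at the Fermi level, and its power-law tail has exponentially small corrections. Either expansion in Eq.~(\ref{exp}) is thus possible on its own.

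\section{Summary and Conclusions}

Starting from passivity alone, we have bounded every equilibrium state of a finite ideal gas by a mixture of KMS states, Eq.~(\ref{dom}). The factor is linear in the number of modes and independent of the spectrum. For fermions the occupation numbers of an arbitrary state differ from those of a mixture by a logarithmic term and a term proportional to the extractable work, Eq.~(\ref{l2}). Neither the linear factor nor the logarithm can be improved in order.

These bounds lead to the complete list of equilibrium distributions, Eq.~(\ref{class}). Superstatistics, up to the Rayleigh--Jeans term, therefore exhausts what any generalized canonical weight can produce in a large ideal gas. The symmetry requirement of~\cite{BSZ} follows, but it is not sufficient. The admissible deformed exponentials are those of Eq.~(\ref{admissible}), and in the parameter ranges given above the $\kappa$-exponential and the symmetrized $q$-exponentials are not among them.

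Our statements concern non-interacting modes at a fixed chemical potential. They do not exclude these formulas for interacting or driven systems, nor as approximate fits to data. We have shown that a $\kappa$-Fermi gas holds a positive density of extractable work, but the proof does not give its value, which remains to be determined.

\end{document}
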